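# Uniform boundedness of entanglements between prime division fields of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/\mathbb Q$ be an elliptic curve without complex multiplication. We prove that the number of primes taking part in a $(p,q)$-entanglement not explained by the Weil pairing is bounded by an absolute, effective constant. No answer to Serre's uniformity question is assumed. The main step is a height bound, polynomial in the level, for all rational points on a family of non-split Cartan modular curves.

## 1. Introduction

Mazur's Program B asks for the possible images of the adelic Galois representation of an elliptic curve $E/\mathbb Q$. Its horizontal part concerns intersections of division fields. For distinct primes $p$ and $q$, we say that $E$ has an *unexplained $(p,q)$-entanglement* if
$$\mathbb Q(E[p])\cap\mathbb Q(E[q])\not\subseteq\mathbb Q(\zeta_{pq}).$$
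This includes every $(p,q)$-entanglement that is not of Weil type in the sense of Daniels, Lozano-Robledo and Morrow [DLM].

Those authors classify abelian $(p,q)$-entanglements, but one of their classes is controlled only under Serre's uniformity conjecture. It consists of the *fake CM entanglements*, which arise as follows. Suppose that $E$ has no CM, and call a prime $p>37$ *exceptional* if $\rho_{E,p}$ is not surjective. The image then lies in the normalizer of a non-split Cartan subgroup [Maz, Ser81, BPR]. The Cartan subgroup cuts out a quadratic field $K_p$, with character $\varepsilon_p$. For a CM curve all such fields coincide, and the question is how far a non-CM curve can imitate this.

### 1.1. Main contributions

All of our results are unconditional, and all constants are effective.

**Theorem A.** *There is an absolute constant $C$ such that, for every non-CM elliptic curve $E/\mathbb Q$, at most $C$ primes take part in an unexplained $(p,q)$-entanglement.*

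**Corollary B.** *There is an absolute constant $C'$ such that an elliptic curve $E/\mathbb Q$ has CM if and only if some number field other than $\mathbb Q$ lies in $\mathbb Q(E[p])$ for more than $C'$ primes $p$.*

These follow from an independence property of the fields $K_p$.

**Theorem C.** *For every $m\ge2$ there is a constant $C(m)$ with the following property. For every non-CM curve $E/\mathbb Q$, one can discard at most $C(m)$ exceptional primes so that any $m$ or fewer of the remaining fields $K_p$ are linearly disjoint.*

Let $S_1,\dots,S_r$ be disjoint non-empty sets of odd primes, and let $N$ be the product of all these primes. For $p\mid N$, let $\mathcal C_p\subset\mathrm{GL}(2,\mathbb F_p)$ be a non-split Cartan subgroup, with normalizer $\mathcal N_p$ and sign character $s_p\colon\mathcal N_p/\mathcal C_p\to\{\pm1\}$. Let $X(S_1,\dots,S_r)$ be the modular curve of the group
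$$\Big\{(\gamma_p)\in\prod_{p\mid N}\mathcal N_p:\ \prod_{p\in S_i}s_p(\gamma_p)=1\text{ for }1\le i\le r\Big\}.\tag{1.1}$$

**Theorem D.** *There are absolute constants $r$ and $C_0$, and for each $m$ a constant $p_0(m)$, with the following property. Suppose that each $S_i$ has even size at most $m$ and consists of primes larger than $p_0(m)$. Then every non-cuspidal rational point $P$ of $X(S_1,\dots,S_r)$ satisfies $h(j(P))\le N^{C_0}$.*

No integrality assumption is made, and no rank zero quotient is used. The idea is that on a quotient of rank one over the Hecke algebra, $P$ is parallel to a Heegner point $Q$. We apply Vojta's method to the pair $(Q,P)$. Ordinarily the height of $Q$ would be too small, but we show that it falls short only by a constant factor. The $2^r$ automorphisms of the curve make up this factor.

### 1.2. Related results

Daniels and Morrow [DM] determined the unexplained $(p,q)$-entanglements occurring in infinite families. Lemos [Lem] showed that a non-CM curve with a rational isogeny has no exceptional primes. In general, isogeny estimates [MW, LF, Fur] bound the exceptional primes in terms of the height of $E$. Theorem A removes this dependence for the number of entangled primes.

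Rank one quotients of non-split Cartan Jacobians were studied by Dogra and Le Fourn [DLF] for quadratic Chabauty. Our auxiliary divisor and zero estimate are Vojta's [Voj89, Voj91]. Using one known point to make such an argument effective is Bombieri's Thue–Siegel principle [Bom]. Lemma 6.1 adapts Yuan's proof of the arithmetic Siu inequality [Yua], and Proposition 5.2 uses an idea of Dobrowolski [Dob].

### 1.3. Outline of paper

Section 2 reduces unexplained entanglements to equalities $K_p=K_q$. Section 3 deduces the other results from Theorem D. Sections 4 and 5 contain the height estimates, and Section 6 proves Theorem D.

### 1.4. Conventions

In Sections 4–6, $p_0$ is large in terms of $r$ and $m$, and $o(1)$ tends to zero as $p_0\to\infty$. Implied constants are absolute, including those in $N^{O(1)}$. In particular, **they do not depend on $r$**.

Heights and sums over places are normalized by the degree. For a non-cuspidal point $x$ of a modular curve we put $w(x)=h(j(x))+\log N$. We use adelic line bundles with real coefficients [Zha95] and the arithmetic Hodge index theorem [YZ].

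## 2. Unexplained entanglements at large primes

Let $E/\mathbb Q$ be a non-CM elliptic curve.

**Lemma 2.1.** *Let $p$ be exceptional.*

1. *The curve $E$ has potentially supersingular reduction at $p$, and $K_p$ is imaginary and unramified at $p$.*
2. *Every character of $\mathrm{Gal}(\mathbb Q(E[p])/\mathbb Q)$ is $\alpha$ or $\varepsilon_p\alpha$, with $\alpha$ a Dirichlet character modulo $p$. Every non-abelian Galois subfield of $\mathbb Q(E[p])$ contains $K_p$.*

*Proof.* Complex conjugation has eigenvalues $1$ and $-1$, so it lies outside $\mathcal C_p$. The image has order prime to $p$, so inertia at $p$ acts through a cyclic group.

Pass to a semistable extension with ramification index $e\le6$ and apply [Ser72, §§1.10–1.12]. Multiplicative or ordinary reduction would give an element with eigenvalues $1$ and $a\in\mathbb F_p\setminus\{\pm1\}$, and $\mathcal N_p$ has none. In the supersingular case, since wild inertia acts trivially, inertia acts by the $e$-th power of a fundamental character of level two. Its projective order exceeds $2$, so the whole cyclic inertia image lies in $\mathcal C_p$.

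For (2), let $\Gamma$ be the image. The commutator subgroup is the image of $c\mapsto c^{p-1}$ on $\Gamma\cap\mathcal C_p$, and the kernel of this map consists of scalars. Hence $\Gamma$ has at most $2(p-1)$ characters, and those listed are distinct by (1). Finally, $\Gamma\cap\mathcal C_p$ surjects onto the Galois group of any Galois subfield not containing $K_p$. ∎

**Lemma 2.2.** *Let $p\ne q$ be exceptional. Then $K_p$ is unramified at $q$, or $K_q$ is unramified at $p$. If the conductor of $\varepsilon_p\varepsilon_q$ divides $pq$, then $K_p=K_q$.*

*Proof.* Suppose that $K_p$ ramifies at $q$. Inertia at $q$ acts on $E[p]$ through a cyclic subgroup of $\mathrm{SL}(2,\mathbb F_p)$. A generator lies outside $\mathcal C_p$, so it has trace zero and order $4$. The supersingular reduction at $q$ therefore has $j=1728$, and $q\equiv3\pmod4$.

We may choose a Frobenius element at $q$ whose image lies in $\mathcal C_p$. It acts as the Frobenius of a supersingular curve over $\mathbb F_q$, with trace $0$ and determinant $q$. Hence $\left(\frac{-q}{p}\right)=-1$.

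If $K_q$ also ramified at $p$, we would have $p\equiv q\equiv3\pmod 4$ and $\left(\frac qp\right)=\left(\frac pq\right)=1$, contradicting quadratic reciprocity. This proves the first claim and excludes conductor $pq$. Conductor $q$ is impossible because $\varepsilon_p\varepsilon_q$ is even while $q\equiv3\pmod4$. The same applies to $p$. ∎

**Proposition 2.3.** *Suppose that $E$ has an unexplained $(p,q)$-entanglement, where $p<q$ and $q>37$. Then $q$ is exceptional, and $\varepsilon_q\beta$ is a character of $\mathbb Q(E[p])$ for some $\beta$ modulo $q$. If $p>37$, then $p$ is exceptional and $K_p=K_q$.*

*Proof.* Let $M$ be the intersection. If $\rho_{E,q}$ were surjective, then $M\subseteq\mathbb Q(\zeta_q)$, because $q$ does not divide the order of $\mathrm{GL}(2,\mathbb F_p)$. So $q$ is exceptional and $M$ is solvable. If $p>37$ and $\rho_{E,p}$ were surjective, solvability would give $M\subseteq\mathbb Q(\zeta_p)$.

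If $M$ is abelian, it has a character whose conductor does not divide $pq$. This character has the form $\varepsilon_q\beta$. When $p>37$ it also has the form $\varepsilon_p\alpha$, and Lemma 2.2 applies.

If $M$ is non-abelian, it contains $K_q$, and also $K_p$ when $p>37$. If these fields differed, Lemma 2.1(2) and the second part of Lemma 2.2 would force $\varepsilon_q$ to have conductor $p$ and $\varepsilon_p$ to have conductor $q$. This contradicts the first part of Lemma 2.2. ∎

## 3. Proofs of Theorems A and C and Corollary B

Assume Theorem D. We use the following form of the Masser–Wüstholz estimate: *there are effective absolute constants $c,\kappa$ such that the product of all exceptional primes of $E$ is at most $c\max(1,h(j(E)))^\kappa$.* See [MW] and [LF, Theorem 5.2].

*Proof of Theorem C.* Discard the primes up to $p_0(m)$. Call a non-empty set $S$ of at most $m$ remaining exceptional primes a *relation* if $\prod_{p\in S}\varepsilon_p=1$. Every relation has even size, since each $\varepsilon_p$ is odd.

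Suppose that $r$ disjoint relations exist. Choose them so that the largest prime $q$ occurring is as small as possible. Then $E$ gives a rational point on the corresponding curve (1.1), so $h(j(E))\le q^{rmC_0}$. By the estimate above, the number of exceptional primes that are at least $q$ is bounded in terms of $m$. Discard them.

In either case, there are now no $r$ disjoint relations. Discarding the primes in a maximal disjoint family removes fewer than $rm$ primes and leaves no relation. ∎

*Proof of Theorem A.* By Theorem C, at most $2C(2)$ exceptional primes share their field with another exceptional prime. Let $q>37$ be any other prime in an unexplained entanglement. By Proposition 2.3, some $\varepsilon_q\beta$ is a character of $\mathbb Q(E[p])$ with $p\le37$. By Lemma 2.2, different such primes $q$ give different characters. The number of available characters is absolutely bounded. ∎

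*Proof of Corollary B.* If $E$ has CM, its CM field lies in $\mathbb Q(E[p])$ for all $p\ge3$ [BCS, Lemma 3.15]. Otherwise, by Theorem A, a field lying in $C+4$ prime division fields lies in $\mathbb Q(\zeta_{pq})\cap\mathbb Q(\zeta_{p'q'})=\mathbb Q$ for four distinct primes $p,q,p',q'$. ∎

## 4. Heights on Cartan modular curves

A *Cartan curve* will mean the modular curve $Z$ of a group between $\prod_{p\mid N}\mathcal C_p$ and $\prod_{p\mid N}\mathcal N_p$, where each Cartan subgroup may now be split or non-split. Its degree $V$ over the $j$-line is $N^{2+o(1)}$, and its genus is $g=(1+o(1))V/12$.

Let $F=j^*\mathcal O(1)/V$, with the Fubini–Study metric at infinity. It is nef of degree one, and $h_F(x)=(h(j(x))+O(1))/V$. Map $Z$ to $J_Z(\overline{\mathbb Q})\otimes\mathbb R$ by $x\mapsto x-F$. The cusps map to zero by Manin–Drinfeld. Normalize the Néron–Tate pairing so that the bundle $\Theta$ on $Z$ with height $|x|^2$ has degree $2g$.

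For $T\in\mathrm{Hom}(J_Z,J_{Z'})\otimes\mathbb R$, let $\|T\|^2$ be the trace of $T^*T$ on holomorphic differentials. We use two canonically metrized bundles:

- the nef bundle $\Theta_T$ on $Z$, with height $|Tx|^2$ and degree $2\|T\|^2$;
- the bundle $\mathcal P_T$ on $Z\times Z'$, with height $\langle Tx,y\rangle$ and geometric self-intersection $-2\|T\|^2$.

Let $g_v(x,y)$ be the Green function of mean zero for the curvature measure $\mu_v$ of $F$ [Zha93]. At finite places $v\nmid N$ it is the intersection multiplicity on the smooth model. For $x\neq y$, the Faltings–Hriljac formula reads
$$\sum_v g_v(x,y)=h_F(x)+h_F(y)-F^2-\langle x,y\rangle.\tag{4.1}$$

### 4.1. Green functions

**Lemma 4.1.** *We have $\sum_v\sup(-g_v)\le N^{-0.95}$.*

*Proof.* Let $v\mid p\mid N$. A geometric component of $X(N)$ has a semistable model with $p+1$ Igusa components and one further component for each supersingular point of level $N/p$ [EP]. Each further component is joined to every Igusa component by an edge of length $O(p^{-1}\log p)$.

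If $\widetilde V$ is the degree of this curve, there are $\gg\widetilde V/p^2$ supersingular points. The resistance between two Igusa vertices is therefore $O(p\log p/\widetilde V)$. The measure is supported on these vertices, so the Green function is at least $-O(p\log p/\widetilde V)$. Summing over a fibre of $X(N)\to Z$ gives $g_v\ge-O(p\log p/V)$.

Now let $v$ be infinite, and write $\mu=\mu_v$. The Fubini–Study measure is bounded by a multiple of the hyperbolic measure on $X(1)$. Selberg's bound $\lambda_1\ge3/16$ thus gives
$$\mathrm{Var}_\mu(\phi)\ll \mathcal E(\phi)/V,\tag{4.2}$$
where $\mathcal E$ is the Dirichlet energy. Put $u=g_v(x,\cdot)$, $I=\int u^+d\mu=\int u^-d\mu$ and $s=\sup u^-$.

Since $dd^cu^-\ge-\mu$, we have $\mathcal E(u^-)\ll I$, and so $\|u^-\|_2\ll I+1/V$. The maximum of $u^-$ over the fibres of $j$ is a function on $\mathbb P^1$ with $dd^c\ge-\omega_{FS}/V$. It exceeds its mean by $O(1/V)$ at most. Hence
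$$s\ll V^{1/2}(I+1/V).$$

If $u^-$ vanishes on a set of measure $1/2$, then (4.2) gives $I\ll1/V$. Otherwise $u^+$ vanishes on such a set. The function $\min(u^+,t)$ has energy $O(t)$, so $\mu(u>t)\ll1/(Vt)$. The sum of $u$ over a fibre of $j$ is the Green function of $\mathbb P^1$, so also $\mu(u>Vs+t)\ll e^{-t}$. Integrating gives $I\ll\log(V(2+s))/V$. In both cases $s\ll V^{-1/2}\log V$. ∎

### 4.2. A Liouville inequality

The Bergman kernel of $X(N)$ is bounded by that of any embedded disc. Using hyperbolic discs and the $q^{1/N}$-discs at the cusps, we obtain
$$c_1(\Theta)_\infty\le N^{O(1)}e^{-\mathrm{Im}\,\tau/N}\mu_{\rm hyp},\tag{4.3}$$
where $\tau$ lies in the standard fundamental domain of $\mathrm{SL}(2,\mathbb Z)$.

**Lemma 4.2.** *Let $L$ be a combination of pullbacks of $F$ and $\Theta$ and of bundles $\mathcal P_T$ on a product of two Cartan curves of level $N$. Suppose that its curvature is bounded by $aN^{O(1)}$ times the hyperbolic metric. Let $s\ne0$ be a section of $nL$ with $\sum_v\log\|s\|_{v,\sup}\le n\eta$. Let $x,y$ be algebraic points with $j\neq0,1728,\infty$. Let $\nu$ be the least value of $i\,w(x)+i'w(y)$ over the exponents $(i,i')$ occurring in the expansion of $s$ at $(x,y)$. Then*
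$$-h_L(x,y)\le\eta+a/N+O(\nu/n).$$

*Proof.* Use a Legendre parameter $\lambda$ as local coordinate at $x$, with value $\lambda_0$. We first find discs about $\lambda_0$ over which the level structure extends.

At finite $v\nmid2N$, tameness shows that it extends over the disc of radius $\min(|\lambda_0|_v,|\lambda_0-1|_v)$. At $v\mid2$ the same holds after shrinking by an absolute factor, as one sees by passing to level $3$. At $v\mid p\mid N$ it holds after shrinking by $|p|_v^5$. Indeed, an étale cover of the open unit disc of degree less than $p^4$ splits over the disc of that radius [DR].

The image of each of these discs misses the skeleton, so the metric of $L$ is trivial on products of such discs. At infinity, shrink the radius by a factor $N^{-O(1)}$, so that the logarithm of the metric varies by at most $a/N$ in a suitable trivialization.

The radii $\varrho_v$ satisfy $\sum_v\log(1/\varrho_v)\ll w(x)$, and likewise at $y$. Apply Cauchy's inequality to a coefficient of minimal weight at every place, and use the product formula. ∎

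By (4.1) and Lemma 4.1, the diagonal defines a section of $F_1+F_2-\mathcal P_{\rm id}$ with $\eta\le1$. Applying Lemma 4.2 at $(x,x)$ gives
$$|x|^2\ll w(x)\qquad(j(x)\ne0,1728,\infty).\tag{4.4}$$
Combining this with (4.1), we obtain a form of Mumford's inequality. For distinct such points $x_i$ with $w(x_i)\ll\log N$, and $c_i\ge0$,
$$\Big|\sum c_ix_i\Big|^2\ll\log N\sum c_i^2+N^{-0.94}\Big(\sum c_i\Big)^2.\tag{4.5}$$

**Lemma 4.3.** *We have*
$$\Theta_T\cdot F=\frac1{2V}\int_{Z(\mathbb C)}\log(1+|j|^2)\,c_1(\Theta_T).\tag{4.6}$$
*If $\|T\|\le N^{O(1)}$, then $\Theta_T^2\le N^{O(1)}$, and for $x$ as in (4.4),*
$$|Tx|^2=2\|T\|^2h_F(x)+O\big(N^{O(1)}w(x)^{1/2}\big).\tag{4.7}$$

*Proof.* Compute the intersection with the section of $VF$ that vanishes at the cusps. The cusps have $\Theta_T$-height zero. At a finite place, the region $|j|_v>1$ is a union of open discs and carries no curvature. This proves (4.6).

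Put $d=2\|T\|^2$. By (4.3), $\Theta_T\cdot F\le N^{O(1)}$. The Hodge index theorem gives
$$0\le-(\Theta_T-dF)^2\le2d\,\Theta_T\cdot F-\Theta_T^2,$$
which bounds $\Theta_T^2$.

Metrize $\mathcal O(x)$ by the $g_v$. The Cauchy–Schwarz inequality for $\Theta_T-dF$ and $x-F$, together with (4.4), gives (4.7) up to the term $\sum_v\int g_v(x,\cdot)\,c_1(\Theta_T)_v$. This term is bounded by $N^{O(1)}$. At finite places, this follows because the reduction graphs have total length $N^{O(1)}$. At infinity, use (4.3) and the inequalities $-1\le g_v(x,y)\le g_{\mathbb P^1}(j(x),j(y))+V$. ∎

## 5. The Heegner point

Let $X=X(S_1,\dots,S_r)$. Let $A/\mathbb Q$ be an elliptic curve with CM by the maximal order $\mathcal O$ of $\mathbb Q(\sqrt{-7})$. Define $Y$ by (1.1), using the Cartan subgroups $(\mathcal O/p)^\times$.

All the characters $s_p\circ\rho_{A,p}$ are equal, and each $S_i$ has even size. Thus $A$ defines a point $Q\in Y(\mathbb Q)$. The group $G=(\mathbb Z/2\mathbb Z)^r$ acts on both curves over $\mathbb Q$, preserving $j$, and acts freely where $j\ne0,1728,\infty$.

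**Lemma 5.1.** *The same newforms of level $N^2$ occur in $J_X$ and $J_Y$. Each occurs once, with the same character of $G$ in both.*

*Proof.* Let $\varrho$ be an irreducible representation of $\mathrm{PGL}(2,\mathbb F_p)$ other than the trivial and Steinberg representations. By Chen's character identities [Che, dSE], the invariants of $\varrho$ under the two kinds of Cartan subgroup have equal dimension. The same holds for their normalizers.

A local representation of conductor $p^2$ has no Iwahori-fixed vector, so it contains neither excluded type. Its split Cartan invariants form its new line. ∎

Let $\mathcal F$ be the set of these newforms that do not have CM. For $f\in\mathcal F$, let $e_f$ be the corresponding projector with real coefficients, and write $x_f=e_fx$ and $\Theta_f=\Theta_{e_f}$. We need the following theorem of Kolyvagin and Logachev, in the generality proved by Nekovář [Nek, Theorem 3.2].

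> *Let $A_f$ be the quotient of $J_Y$ attached to a non-CM newform $f$. If the CM point $Q$ has non-torsion image in $A_f$, then $A_f(\mathbb Q(\sqrt{-7}))\otimes\mathbb Q$ has dimension one over the Hecke field of $f$.*

The next two propositions say that the height of $Q$ and the normalized height of $Y$ are governed by the same quantity, $\log N$.

**Proposition 5.2.** *We have $\sum_{f\in\mathcal F}|Q_f|^2\gg\log N$.*

*Proof.* *The total height.* Let $\ell\le N^{1/4}$ be a prime that splits in $\mathcal O$ and does not divide $N$. Then $T_\ell Q=2Q+D_\ell$, where $D_\ell$ is a rational divisor consisting of $\ell-1$ distinct CM points of conductor $\ell$. These points are congruent to $Q$ above $\ell$. So (4.1) gives
$$\langle Q,D_\ell\rangle\le-\log\ell+\ell N^{-0.94}.$$
Put $D=\sum_\ell\ell^{-1}(\log\ell)D_\ell$. Then $-\langle Q,D\rangle\gg\log^2N$, while $|D|^2\ll\log^3N$ by (4.5). Hence $|Q|^2\gg\log N$.

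*Forms of lower level.* Lift $Q$ to the curve of the group $\prod(\mathcal O/p)^\times$, which has degree at most $2^{rm}$ over $Y$. Forms whose level is not divisible by $p^2$ lie in the trivial and Steinberg types at $p$.

The Steinberg representation has no non-split Cartan invariants. Its split Cartan invariants are spanned by two Borel-invariant unit vectors with inner product $-1/p$. It therefore suffices to bound the projections of the lift to the invariants of a Borel subgroup or of the full group. Each projection is an average of at least $p$ distinct points with the same $j$-invariant. By (4.5), its squared norm is $\ll p^{-1}\log N+N^{-0.94}$. The lower levels thus contribute $o(\log N)$.

*CM forms.* Their CM fields have discriminant dividing $N$, so there are at most $2^{rm}$ such fields. Fix one, with character $\chi$, and let $M$ be a large integer depending on $r$ and $m$.

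For $N$ large, there are $M$ primes $\ell\le N^{0.45}$, not dividing $7N$, with $\chi(\ell)=-1$. To see this, we follow Vinogradov. If there were fewer, sum $\chi(n)$ over the integers $n\le N^{0.55}$ coprime to $7N$ and to those primes. The proportion of these integers with a prime factor above $N^{0.45}$ is at most $\log(11/9)+o(1)<1/4$. The sum is thus at least a constant multiple of $N^{0.55}$, the constant depending on $M,r,m$. This contradicts inclusion–exclusion and the Pólya–Vinogradov inequality.

For these $M$ primes put
$$U=\sum_\ell\frac{T_\ell^2-(\ell+1)}{\ell+1}.$$
It acts as $-M$ on forms with CM by $\chi$. Each numerator is the correspondence of cyclic $\ell^2$-isogenies. It sends $Q$ to an effective divisor with multiplicities at most $2$, and for different $\ell$ these divisors share at most the point $Q$. So (4.5) gives $|UQ|^2\ll M\log N$.

All CM forms together therefore contribute $\ll2^{rm}M^{-1}\log N$, which is negligible for $M$ large. ∎

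**Proposition 5.3.** *On $Y$, we have $\Theta_f\cdot F\ll V^{-1}\log N$ for every $f\in\mathcal F$.*

*Proof.* By (4.6), we must show that $\mathrm{Im}\,\tau$ has mean $O(\log N)$ for the probability measure $\frac12c_1(\Theta_f)$.

Let $\prod W_v$ be the Whittaker function of the corresponding automorphic form, with $W_\infty(t)=te^{-2\pi t}$ and $W_\ell(1)=1$ for $\ell\nmid N$. For $p\mid N$, give $W_p$ norm one in the Kirillov model. By the Rankin–Selberg formula, the form has squared norm $\asymp L(1,\mathrm{Ad}f)$ for the invariant probability measure. Here the Euler factors at $N$ contribute $1+o(1)$.

Every $\mathrm{GL}(2,\mathbb Z_p)$-translate of $W_p$ is fixed by the principal congruence subgroup of level $p$. Its Kirillov function has norm one and is supported in $p^{-1}\mathbb Z_p$. So a Fourier frequency $\xi$ with prime-to-$N$ part $n$ satisfies $\xi\ge n/N$. Moreover,
$$\int_1^\infty y\,|W_\infty(\xi y)|^2\,\frac{dy}{y^2}\ll e^{-\xi}.$$
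Write $\lambda_f(n)=a_n(f)/\sqrt n$ and $\sigma=1+1/\log N$. Parseval's identity, averaged over the cusps, bounds the required mean by a constant times
$$1+\frac1{L(1,\mathrm{Ad}f)}\sum_{(n,N)=1}\frac{\lambda_f(n)^2}{n}e^{-n/N}\ll1+\zeta(\sigma)\frac{L(\sigma,\mathrm{Ad}f)}{L(1,\mathrm{Ad}f)}.$$

Since $f$ has no CM, $L(s,\mathrm{Ad}f)$ has the standard effective zero-free region, with no exceptional zero [HL, Appendix]. Its logarithmic derivative is therefore $O(\log N)$ on $[1,\sigma]$, and the last ratio is $O(1)$. ∎

## 6. Proof of Theorem D

### 6.1. Small sections

For an adelic bundle $L$ on $Y\times X$, we write $L^2$ for its geometric self-intersection and $L^3$ for its arithmetic self-intersection. Let $\pi$ be the projection to $Y$.

**Lemma 6.1.** *Let $\mathcal A$ be nef on $Y\times X$, and let $\mathcal B$ be nef of positive degree on $Y$. Suppose that $L=\mathcal A-\pi^*\mathcal B$ is a geometrically ample $\mathbb Q$-bundle. For every $\epsilon>0$, some multiple $nL$ has a section $s\neq0$ with*
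$$\frac1n\sum_v\log\|s\|_{v,\sup}\le-\frac{L^3}{3L^2}+\epsilon.$$

*Proof.* By approximation, we may assume that $\mathcal A$ and $\mathcal B$ are ample hermitian bundles on models over $\mathbb Z[i]$ to which $\pi$ extends. Rescaling a metric changes both sides equally.

Fix $\epsilon_1>0$. For large $t$, choose an integral section $\sigma$ of $t\mathcal B$ whose divisor $D$ is horizontal, generically reduced, and disjoint from the finitely many points over which $\pi$ is not flat. After rescaling $\mathcal B$, we may also require
$$\|\sigma\|\le1,\qquad\int\big|\log\|\sigma\|\big|\,c_1(\mathcal B)\le\epsilon_1t.$$
Indeed, by [SZ] an open cone of complex sections has this property up to rescaling, and such a cone contains lattice points satisfying any given congruence conditions. Vertical components over the remaining primes are removed by dividing by the content.

For $t\mid n$, filter $H^0(n\mathcal A)$ by the submodules $\sigma^iH^0(n\mathcal A-it\mathcal B)$ with $0\le i\le n/t$. Apply the sub-mean-value inequality on discs of radius $\epsilon_1^{1/4}$ in $Y(\mathbb C)$. It shows that division by $\sigma^i$ increases supremum norms by at most $\exp(O(\epsilon_1^{1/2}n))$. The constants in this proof may depend on $\mathcal A$ and $\mathcal B$.

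For large $n$, by Fujita vanishing, the $i$-th graded piece has finite index in $H^0(\pi^{-1}D,n\mathcal A-it\mathcal B)$. The twist by $\mathcal B$ is pulled back from $D$. So the arithmetic Hilbert–Samuel theorem gives, uniformly in $i$,
$$\widehat\chi(\pi^{-1}D,n\mathcal A-it\mathcal B)=\tfrac12(n\mathcal A-it\mathcal B)^2\cdot t\mathcal B+O(\epsilon_1tn^2)+o(n^2).$$
The main terms sum to $n^3(\mathcal A^3-L^3)/6+o(n^3)$. Since $\widehat\chi(n\mathcal A)=n^3\mathcal A^3/6+o(n^3)$, we obtain
$$\widehat\chi(nL)\ge n^3\big(L^3/6-O(\epsilon_1^{1/2})\big).$$
The rank of $H^0(nL)$ is $n^2L^2/2+o(n^2)$, and Minkowski's theorem completes the proof. ∎

### 6.2. Construction of the auxiliary section

Put $k=2^r$, and let $g$ and $g_Y$ be the genera of $X$ and $Y$. Suppose that $P\in X(\mathbb Q)$ satisfies $h(j(P))>N^{C_0}$, with $C_0$ sufficiently large. Set
$$u=\sqrt{w(P)w(Q)},\qquad\rho=\sqrt{w(P)/w(Q)}.$$
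Note that $w(Q)\asymp\log N$. By (4.7), $|P_f|^2\gg w(P)/g$ for every $f\in\mathcal F$.

By Lemma 5.1, there is a $G$-equivariant $\iota_f\in\mathrm{Hom}_{\mathbb Q}(J_Y,J_X)\otimes\mathbb R$ with $\iota_f^*\iota_f=e_f$. If $Q_f\ne0$, the rank one theorem shows that $\iota_fQ$ and $P_f$ lie on one real line. Choose the sign of $\iota_f$ so that they point in the same direction, and put
$$T=\Big(g\Big/\sum_{f\in\mathcal F}|Q_f|^2\Big)^{1/2}\sum_{f\in\mathcal F}|Q_f|\,\iota_f.$$
Propositions 5.2 and 5.3 give
$$\|T\|^2\asymp g,\qquad\langle TQ,P\rangle\gg u,\qquad\Theta_T\cdot F\ll\log N.\tag{6.1}$$
Replace $T$ by a nearby $G$-equivariant homomorphism with rational coefficients, so that (6.1) still holds.

Choose positive rational numbers $a,b$ with
$$a\asymp k^{1/4}\rho,\qquad ab=\|T\|^2+\delta,\qquad\delta\asymp k^{1/2},\quad \delta>1.$$
Since $C_0$ is large, $3g_Yb^2\le1$. Put $F'=\Theta/2g$ on $X$, and define
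$$L=aF_1+bF'_2-\mathcal P_T.$$
Then $L^2=2\delta$. The $k$ points $z_\gamma=(\gamma Q,\gamma P)$, for $\gamma\in G$, have distinct first coordinates and distinct second coordinates. By (4.4), they all have height
$$h_L(z_\gamma)=ah_F(Q)+\frac b{2g}|P|^2-\langle TQ,P\rangle=-\langle TQ,P\rangle+O(k^{-1/4}u).\tag{6.2}$$

For an effective divisor $D$, let $m_\gamma(D)$ be the least value of $i/\rho+i'\rho$ over the exponents $(i,i')$ in a local equation at $z_\gamma$. This is additive in $D$. The two weights have product one. By the weighted Bézout inequality, distinct irreducible curves $W,W'$ therefore meet at $z_\gamma$ with multiplicity at least $m_\gamma(W)m_\gamma(W')$.

**Lemma 6.2.** *Let $W$ be an irreducible curve that is not a fibre of either projection, and let $\beta$ be its degree over $Y$. Then*
$$\sum_\gamma m_\gamma(W)^2\le W^2+3g_Y\beta.$$
*Moreover, $L$ is geometrically ample.*

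*Proof.* Differentiating a local equation along $Y$ gives a non-zero section of $(W+\pi^*K_Y)|_W$. The derivative has weighted order at least $m_\gamma-1/\rho$. Hence
$$\sum_\gamma m_\gamma(m_\gamma-1/\rho)\le W^2+(2g_Y-2)\beta.$$
Restriction to $\{\gamma Q\}\times X$ shows that $m_\gamma\le\beta\rho$. Since $k\le g_Y$, the first claim follows.

Write $W\equiv\alpha F_1+\beta F'_2-\mathcal P_S$. The first claim implies $\|S\|^2\le\beta(\alpha+2g_Y\beta)$. Thus
$$L\cdot W\ge(a-2g_Yb)\beta+b(\alpha+2g_Y\beta)-2\|T\|\sqrt{\beta(\alpha+2g_Y\beta)}.$$
This is positive because $(a-2g_Yb)b>\|T\|^2$. The Nakai–Moishezon criterion now applies. ∎

Let $\mathcal B=(g/2b)\Theta_T$. Then $L+\pi^*\mathcal B$ is nef, because it is the sum of $aF_1$ and the bundle with height $(b/2g)\,|y-(g/b)Tx|^2$. So Lemma 6.1 applies to $L$.

We estimate $L^3$. The terms not involving $\mathcal P_T$ are non-negative. Those linear in $\mathcal P_T$ vanish, because $\mathcal P_T$ is flat on fibres and $F$ is the base class of the embedding. The Deligne pairing of $\mathcal P_T$ with itself is $-\Theta_T$ on $Y$ and $-\Theta_{T^*}$ on $X$. Therefore
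$$-L^3\le3a\,F\cdot\Theta_T+3b\,F'\cdot\Theta_{T^*}+\mathcal P_T^3.$$
Put $H=(\Theta_{T,1}+\Theta_2)/2$. Both $H+\mathcal P_T$ and $H-\mathcal P_T$ are nef, so $|\mathcal P_T^3|\le H^3$. Lemma 4.3 now bounds the last two terms by $N^{O(1)}$. By (6.1) and the size of $C_0$, we get $-L^3\le O(a\log N)$.

We thus obtain a section $s\neq0$ of some $nL$ with
$$\frac1n\sum_v\log\|s\|_{v,\sup}\le O\Big(\frac{a\log N}{\delta}\Big)=O(k^{-1/4}u).\tag{6.3}$$

### 6.3. The zero estimate and conclusion

**Lemma 6.3.** *For some $\gamma\in G$, we have $m_\gamma(\operatorname{div}s)\ll k^{-1/4}n$.*

*Proof.* Let $e_1$ and $e_2$ be the total multiplicities in $\operatorname{div}s$ of fibres $\{x\}\times X$ and $Y\times\{y\}$, respectively. Let $D_0$ be the remaining part. Its degree over $Y$ is at most $nb$. Lemma 6.2 and the weighted Bézout inequality give
$$0\le\sum_\gamma m_\gamma(D_0)^2\le D_0^2+3g_Y(nb)^2\le D_0^2+n^2.$$
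On the other hand,
$$D_0^2=2\big((na-e_1)(nb-e_2)-n^2\|T\|^2\big)\le2\delta n^2-2n\max(e_1b,e_2a).$$
It follows that $\sum_\gamma m_\gamma(D_0)^2\ll\delta n^2$, and that $e_1b$ and $e_2a$ are $O(\delta n)$.

Each fibre contains at most one $z_\gamma$. The fibres thus contribute at most $e_1/\rho+e_2\rho\ll\delta n$ to $\sum_\gamma m_\gamma$. The average of $m_\gamma(\operatorname{div}s)$ is therefore
$$\ll n\big(\sqrt{\delta/k}+\delta/k\big)\ll k^{-1/4}n.\qquad∎$$

Apply Lemma 4.2 at this point $z_\gamma$. Its curvature hypothesis follows from (4.3), and $\nu=u\,m_\gamma(\operatorname{div}s)$. Together with (6.2) and (6.3), it gives
$$\langle TQ,P\rangle\ll k^{-1/4}u.$$
By (6.1), we conclude that $1\ll2^{-r/4}$ with an absolute implied constant. This is false once $r$ is a sufficiently large absolute constant. Theorem D follows. ∎

## 7. Concluding remarks

These results do not answer Serre's uniformity question. Nor do they give the finiteness statement of [DLM, Corollary B] unconditionally. A single equality $K_p=K_q$ supplies only two points $z_\gamma$, which is too few for the argument of Section 6.

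Theorem C also says nothing about relations among the characters $\varepsilon_p$ whose length is unbounded. This leaves the following question.

**Question 7.1.** Is the index of $\rho_E(G_{\mathbb Q})$ in $\prod_\ell\rho_{E,\ell^\infty}(G_{\mathbb Q})$ bounded by an absolute constant for non-CM curves $E/\mathbb Q$?
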